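\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Area Bounds for Planar\\
Lattice-Free Convex Sets of Given Lattice Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar convex set is lattice-free if no integer point lies in its interior.
Averkov and Wagner bounded the area of such a set from above and below in
terms of its lattice width and described the extremal sets. We give a short,
self-contained proof of their theorem, with all equality cases. Maximal
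lattice-free sets and their classification play no role: the upper bounds
come from lines through at most four integer points, and the lower bound comes
from three chords. The inequalities of Hurkens and of Fejes T\'oth and
Makai~Jr.\ are proved along the way. We also derive the centrally symmetric
version of the theorem.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:} Primary: 52C05;
Secondary: 52A10, 52A40

\smallskip
\noindent\emph{Key words and phrases:} area; chord; flatness constant;
lattice-free set; lattice width

\section{Introduction}

The subject of this paper is the range of areas of a planar lattice-free convex
set with prescribed lattice width. We write $\KK^2$ for the family of closed
convex subsets of $\R^2$ that have interior points, and $A(K)$ for the area of
$K\in\KK^2$. The set $K$ is \emph{lattice-free} if $\Z^2\cap\intr K=\emptyset$.
Its \emph{width function} and its \emph{lattice width} are
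\[
 w(K,u):=\sup_{p,q\in K}u^\top(p-q),\qquad
 w(K):=\inf_{u\in\Z^2\setminus\{o\}}w(K,u),
\]
where $o$ is the origin. An affine map taking $\Z^2$ onto itself is
\emph{unimodular}. Such maps preserve all of these notions. A \emph{split} is
a unimodular image of $[0,1]\times\R$.

Our contribution is a simpler proof of the main theorem of Averkov and Wagner
\cite[Theorem~2.2]{AW}, which is Theorem~\ref{main} below. The proof in
\cite{AW}, the only earlier one we know of, embeds $K$ in a maximal
lattice-free set and invokes the classification of these sets
\cite{Lovasz,DW}. For triangles it determines the lattice width exactly and
then solves two constrained optimization problems. For quadrilaterals it uses
an identity of Hurkens \cite{Hurkens}, who had shown that
$w(K)\le1+2/\sqrt3$. The lower bound and its equality case are quoted from
Fejes T\'oth and Makai~Jr.\ \cite{FM}. Codenotti and Freyer \cite{CF} later
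simplified the triangle case of Hurkens' inequality by means of lattice
reduced bodies. Their argument concerns the width alone and also relies on
maximal sets.

We need none of these results, and use the following four observations
instead.
\begin{itemize}
\item It is enough to enlarge $K$ until it contains three non-collinear
integer points. A sign test then places $K$ in a polygon circumscribed about a
lattice parallelogram of area $1$ or a lattice triangle of area $\frac12$. We
do not have to know that this polygon is lattice-free.
\item For the parallelogram, the concavity of the chord length gives the area
bound, the inequality $w(K)\le2$ and the equality case together.
\item For the triangle, a single lattice direction suffices. It leads to a
quadratic inequality whose discriminant gives Hurkens' bound and whose smaller
root gives the area bound.
\item The lower bound and its equality case follow by multiplying three
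inequalities for $2\times2$ determinants.
\end{itemize}

Several ingredients come from earlier work. The two circumscribed
configurations, their area formulas and the inequality $(w_1-1)(w_2-1)\le1$ in
\eqref{tent} are from \cite{Hurkens,AW}. The barycentric parameters and their
comparison with $\frac12$, the reflected points $r_i$ and the polynomial $g$
are taken from \cite{AW}. Lemma~\ref{three} is a truncated form of the greedy
construction of lattice-free polyhedra, see \cite{BCCWW}. Passing to chord
lengths amounts to Steiner symmetrization, a classical tool for such problems;
compare Scott's Euclidean analogue of \eqref{easy} in \cite{Scott} and the
slicing arguments of Bohnert \cite{Bohnert}. The lower bound for centrally
symmetric sets is due to Makai~Jr.\ \cite{Makai}. Bonacini and Fiorini
\cite{BF} include proofs of both lower bounds, and an inscribed hexagon is
used there for the symmetric one, as it is here.

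Section~\ref{results} states the theorems. Section~\ref{prelim} collects
elementary facts and the enlargement lemma, and Section~\ref{aux} treats the
two circumscribed configurations. The proof of the main theorem is completed
in Section~\ref{general}. Section~\ref{symmetric} deduces its centrally
symmetric counterpart.

\section{Results}\label{results}

The vertices of a triangle, and objects attached to them, are indexed
modulo~$3$.

\begin{theorem}[\cite{AW}, including results of \cite{Hurkens,FM}]\label{main}
The lattice width $w$ and the area $A$ of a lattice-free set $K\in\KK^2$
satisfy $w\le1+\frac2{\sqrt3}$ and
\begin{align}
 A&\le\infty &&\text{if } 0<w\le1,\label{inf}\\
 A&\le\frac{w^2}{2(w-1)} &&\text{if } 1<w\le2,\label{easy}\\
 A&\le\frac{3w^2}{3w+1-\sqrt{1+6w-3w^2}}
   &&\text{if } 2<w\le1+\tfrac2{\sqrt3},\label{hard}\\
 A&\ge\tfrac38w^2 &&\text{in all cases.}\label{lower}
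\end{align}
In the respective ranges of $w$, the extremal sets are as follows.
\begin{enumerate}[I.]
\item $A=\infty$ exactly when $K$ is an unbounded subset of a split.
\item \eqref{easy} is an equality exactly when a unimodular image of $K$ is
the convex hull of a horizontal segment $I_1$ of length $w$ and a vertical
segment $I_2$ of length $\frac w{w-1}$ that meet.
\item \eqref{hard} is an equality exactly when $K$ is a triangle
$\conv\{q_0,q_1,q_2\}$ for which the three points
$\lambda q_{i+1}+(1-\lambda)q_{i-1}$ lie in $\Z^2$, where
\[
 \lambda:=\frac{3w+1-\sqrt{1+6w-3w^2}}{6w}.
\]
\item \eqref{lower} is an equality exactly when a unimodular image of $K$ is a
translate of $\frac w2\conv\{(1,0),(0,1),(-1,-1)\}$.
\end{enumerate}
\end{theorem}

The upper bounds are attained for every $w$ in their ranges, and the lower
bound for every $w\le2$; see Remark~\ref{sharp}. To interpret \eqref{hard},
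put
\[
 g(s):=1-3s+3s^2=\tfrac14+3\bigl(s-\tfrac12\bigr)^2 .
\]
The quadratic $wg(s)-s$ has discriminant $1+6w-3w^2=4-3(w-1)^2$. In the range
of \eqref{hard} its smaller root is $\lambda$, and the bound reads
$A\le\frac w{2\lambda}$. Moreover $\frac12<\lambda<1$ there, since
$\lambda=wg(\lambda)\ge\frac w4$ and $\lambda\le\frac{3w+1}{6w}$.

\begin{theorem}[{\cite[Theorem~2.4]{AW}}]\label{sym}
If the set $K$ in Theorem~\ref{main} is centrally symmetric, then $w\le2$ and
$A\ge\frac12w^2$. Up to unimodular maps, the extremal sets are as follows.
\begin{enumerate}[I.]
\item $w=2$ exactly when $K=\conv\{\pm(1,0),\pm(0,1)\}+(\frac12,\frac12)$.
\item For $w>1$, \eqref{easy} is an equality exactly when
\[
 K=\conv\bigl\{\pm\bigl(\tfrac w2,0\bigr),
   \pm\bigl(0,\tfrac w{2(w-1)}\bigr)\bigr\}+\bigl(\tfrac12,\tfrac12\bigr).
\]
\item $A=\frac12w^2$ exactly when $K$ is a translate of
$\frac w2\conv\{\pm(1,\alpha),\pm(0,1)\}$, where $0\le\alpha<1$ and
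$w\le\max\{1+\alpha,2-\alpha\}$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{prelim}

A \emph{convex body} is a bounded member of $\KK^2$. We use two textbook facts
about $\Z^2$. First, every triangle with integer vertices contains a
\emph{unimodular triangle}, that is, a unimodular image of
$\conv\{o,(1,0),(0,1)\}$. Second, a ray of irrational slope is dense modulo
$\Z^2$ (Kronecker's theorem).

We also need three elementary formulas. If a convex body $K$ contains
translates of the segments $[o,v]$ and $[o,v']$, then
\begin{equation}\label{chords}
 2A(K)\ge|\det(v,v')|.
\end{equation}
Indeed, join the first segment to a farthest point of $K$ on either side of its
line. The heights of the two resulting triangles add up to at least
$|\det(v,v')|/|v|$.

Next, let $Q=\conv\{q_0,q_1,q_2\}$ be a triangle with barycentric coordinate
functions $\ell_0,\ell_1,\ell_2$. If $u$ is the vector $p-p'$ turned through a
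right angle, then
\begin{equation}\label{width}
 w(Q,u)=\max_k|\det(p-p',\,q_{k+1}-q_{k-1})|
       =2A(Q)\max_k|\ell_k(p)-\ell_k(p')|,
\end{equation}
because $\ell_k(p)A(Q)$ is the signed area of the triangle
$p\,q_{k+1}q_{k-1}$. Finally, if $p_i=s_iq_{i+1}+(1-s_i)q_{i-1}$ with
$0\le s_i\le1$, then the determinant of the matrix $(\ell_k(p_i))$ gives
\begin{equation}\label{area}
\begin{aligned}
 \frac{A(\conv\{p_0,p_1,p_2\})}{A(Q)}
 &=s_0s_1s_2+(1-s_0)(1-s_1)(1-s_2)\\
 &=s_0(1-s_0)+(s_0+s_1-1)(s_0+s_2-1).
\end{aligned}
\end{equation}
For $s_0=s_1=s_2=s$ this ratio equals $g(s)$.

\begin{lemma}\label{three}
Every lattice-free convex body $K$ lies in a lattice-free set $M\in\KK^2$ that
contains a unimodular triangle.
\end{lemma}

\begin{proof}
Suppose that a lattice-free convex body $L$ lies in a set $C\in\KK^2$ that is
not lattice-free. Dilate $L$ about an interior point by the least factor
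$t\ge1$ for which the dilate contains an integer point of $\intr C$, and
intersect the dilate with $C$. The resulting body contains $L$, and it is
lattice-free by the minimality of $t$. We call this \emph{growing $L$ in $C$}.

Grow $K$ in $\R^2$. The new body has an integer point $p_0$ on its boundary;
let $H_0$ be a supporting halfplane at $p_0$. Growing the new body in $H_0$
gives a body $L$ with an integer point $p_1\in\intr H_0$. We take $p_1$ as
close to $p_0$ as possible, so that after a unimodular map $p_0=o$ and
$p_1=(1,0)$. Let $H_1$ be a supporting halfplane of $L$ at $p_1$, and put
$C:=H_0\cap H_1$. This set meets the $x$-axis exactly in $[p_0,p_1]$.

If $C$ is not lattice-free, let $M$ be obtained by growing $L$ in $C$. It
contains an integer point of $\intr C$, which is necessarily off the $x$-axis.
If $C$ is lattice-free, let $M:=C$. Wedges and halfplanes contain arbitrarily
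large discs, so $C$ is then a strip. It meets the line $y=1$ in a closed
segment of length $1$, which contains an integer point. In both cases $M$
contains three non-collinear integer points, and hence a unimodular triangle.
\end{proof}

\section{Auxiliary results on circumscribed polygons}\label{aux}

In this section $K$ is a convex body with area $A$ and lattice width $w>1$. It
is not assumed to be lattice-free. Note that the right-hand side of
\eqref{easy} decreases strictly on $(1,2]$, down to the value $2$.

\begin{lemma}\label{square}
Suppose that each vertex of $[0,1]^2$ is on the boundary of a closed halfplane
containing $K\cup[0,1]^2$. Then $w\le2$ and \eqref{easy} holds. If
\eqref{easy} is an equality, then $K$ is as in Part~II of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $Q$ be the intersection of the four halfplanes. The part of $Q$ with $x<0$
is either empty or given by $m|x|\le y\le1-m'|x|$ with $m,m'\ge0$. Here $m$ and
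$m'$ do not both vanish, since $w>1$. The other sides of the square behave in
the same way. So $Q$ consists of the square and a triangle, possibly of height
zero, on each of its sides. Therefore the widths $w_1:=w(Q,(1,0))$ and
$w_2:=w(Q,(0,1))$, both at least $w$, satisfy $2A(Q)=w_1+w_2$.

Let $[-a,1+b]$ be the projection of $Q$ to the $x$-axis, and let $f(x)$ be the
length of the vertical chord of $Q$ over $x$. We claim that
\[
 af(x)\le a+x\quad\text{and}\quad bf(x)\le1+b-x
 \qquad\text{for }-a\le x\le1+b.
\]
The first inequality is trivial if $a=0$. If $a>0$, it is an equality on
$[-a,0]$, and so it holds everywhere because $f$ is concave. The second is
analogous. Thus the region under the graph of $f$, which has area $A(Q)$, lies
in a triangle with base $w_1=1+a+b$ and height $\frac{w_1}{w_1-1}$. Hence
\begin{equation}\label{tent}
 w_1+w_2=2A(Q)\le\frac{w_1^2}{w_1-1},
 \qquad\text{or equivalently}\qquad (w_1-1)(w_2-1)\le1 .
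\end{equation}
Now order the coordinates so that $w_1\le w_2$. Then $w\le w_1\le2$, and
\eqref{easy} follows from $A\le A(Q)$ and \eqref{tent}.

Equality in \eqref{easy} requires $K=Q$, $w_1=w$ and equality in \eqref{tent}.
The region under the graph of $f$ is then the whole triangle, so $K$ has a
vertical chord $I_2$ of length $\frac w{w-1}=w_2$. The second form of
\eqref{tent} is symmetric in the coordinates, so $K$ also has a horizontal
chord $I_1$ of length $w_1$. These chords join opposite sides of the bounding
rectangle of $K$ and therefore meet. Their convex hull has area
$\frac12w_1w_2=A$, so it equals $K$.
\end{proof}

\begin{lemma}\label{triangle}
Let $p_0,p_1,p_2$ be the vertices of a unimodular triangle. Suppose that there
are affine functions $\ell_0,\ell_1,\ell_2$, non-negative on $K$, with
\[
 0=\ell_i(p_i)\le\ell_i(p_{i+1})<\ell_i(p_{i-1})\qquad(i=0,1,2).
\]
If $w\le2$, then \eqref{easy} holds strictly. If $w>2$, then
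$w\le1+\frac2{\sqrt3}$ and \eqref{hard} holds, with equality only if $K$ is as
in Part~III of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $Q\supseteq K$ be the set on which all $\ell_i$ are non-negative. Any
non-zero vector can be written as $\sum z_jp_j$ with $\sum z_j=0$, and then
$z_{i-1}<0\le z_i$ for some $i$. The derivative of $\ell_i$ along this vector is
\[
 z_{i-1}\bigl(\ell_i(p_{i-1})-\ell_i(p_{i+1})\bigr)-z_i\,\ell_i(p_{i+1})<0 .
\]
So $Q$ contains no ray and is a triangle $\conv\{q_0,q_1,q_2\}$. We rescale the
$\ell_i$ to be its barycentric coordinates. Then
$p_i=s_iq_{i+1}+(1-s_i)q_{i-1}$ with $0\le s_i\le1$, and the hypothesis says
that $s_{i-1}+s_{i+1}>1$. After a cyclic shift, $s_0$ is the least of
the~$s_i$.

The three differences $\ell_k(p_0)-\ell_k(p_1)$ are $s_1-1$, $s_0$ and
$1-s_0-s_1$. They sum to zero and only $s_0$ is positive, so \eqref{width}
gives $w\le2A(Q)s_0$. Put $t:=w/(2A(Q))$. Together with \eqref{area} we have
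\[
 A\le\frac w{2t},\qquad t\le s_0,\qquad
 \frac tw=s_0(1-s_0)+(s_0+s_1-1)(s_0+s_2-1).
\]

\emph{Case 1:} $s_0\le\frac12$. Then $\frac tw>s_0(1-s_0)\ge t(1-t)$, so
$\frac12\ge t>\frac{w-1}w$. Hence $w<2$ and $A<\frac{w^2}{2(w-1)}$.

\emph{Case 2:} $s_0>\frac12$. Then
$\frac tw\ge s_0(1-s_0)+(2s_0-1)^2=g(s_0)>\frac14$. In particular $A<2$, which
settles the case $w\le2$. If $w>2$, then $t>\frac12$, and since $g$ increases
strictly on $[\frac12,1]$,
\begin{equation}\label{quadratic}
 t\ge wg(s_0)\ge wg(t).
\end{equation}
So the quadratic $wg(s)-s$ has real roots, and $t$ is at least the smaller one.
This says that $w\le1+\frac2{\sqrt3}$ and $t\ge\lambda$, whence
$A\le\frac w{2\lambda}$. If $A=\frac w{2\lambda}$, then $K=Q$, $t=\lambda$, and
both inequalities in \eqref{quadratic} are equalities. The second gives
$s_0=\lambda$, and the first gives $s_1=s_2=s_0$.
\end{proof}

\section{Proofs for general sets}\label{general}

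\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Unbounded sets.} We have $A=\infty$ if and only if $K$ is unbounded. In
that case there is a vector $v\ne o$ with $\intr K+tv\subseteq\intr K$ for all
$t\ge0$. If $v$ had irrational slope, Kronecker's theorem would give
$z\in\Z^2$ and $t\ge0$ with $z-tv\in\intr K$, and so $z\in\intr K$. We may
therefore assume that $v=(0,1)$. Then $\intr K$ meets no line $x=k$ with
$k\in\Z$, so $K$ lies in a split and $w\le1$. This proves Part~I, and the whole
theorem for unbounded sets. From now on $K$ is a convex body.

\medskip
\emph{Upper bounds.} Let $w>1$. Take $M$ from Lemma~\ref{three}, and let
$p_0,p_1,p_2\in M$ be the vertices of a unimodular triangle. Since
$p_i\notin\intr M$, there is a non-constant affine function $\ell_i$ that
vanishes at $p_i$ and is non-negative on $M$. Put
\[
 d_i:=\ell_i(p_{i-1})-\ell_i(p_{i+1}).
\]
If all $d_i$ are positive, Lemma~\ref{triangle} applies. If all are negative,
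it applies after reversing the order of the indices. Otherwise
$d_{i-1}\ge0\ge d_{i+1}$ for some $i$, and the integer point
$r_i:=p_{i-1}+p_{i+1}-p_i$ satisfies
\[
 \ell_{i-1}(r_i)=d_{i-1}\ge0,\qquad \ell_i(r_i)\ge0,\qquad
 \ell_{i+1}(r_i)=-d_{i+1}\ge0 .
\]
Since $r_i\notin\intr M$, some closed halfplane containing $M$ has $r_i$ on its
boundary. This halfplane and the three halfplanes $\ell_j\ge0$ all contain $K$
and the parallelogram $\conv\{p_0,p_1,p_2,r_i\}$. The parallelogram is a
unimodular image of $[0,1]^2$, so Lemma~\ref{square} applies.

This proves $w\le1+\frac2{\sqrt3}$, the bounds \eqref{easy} and \eqref{hard},
and the necessity of the conditions in Parts~II and~III. Conversely, a set as in
Part~II has area $\frac{w^2}{2(w-1)}$. For a set as in Part~III, the three
integer points span a triangle of area $g(\lambda)A>0$ by \eqref{area}. This
area is at least $\frac12$, so $A\ge\frac1{2g(\lambda)}=\frac w{2\lambda}$, and
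\eqref{hard} is an equality.

\medskip
\emph{Lower bound.} The lattice width of a convex body is attained at a
primitive vector, which we may take to be $(1,0)$. The $o$-symmetric body
$D:=\frac1w(K-K)$ then lies in the strip $|x|\le1$ and meets the line $x=1$.
After a shear $(x,y)\mapsto(x,y+kx)$ with $k\in\Z$, it does so at a height in
$[0,1)$. It also meets the lines $y=1$ and $x-y=1$, because $w(K,u)\ge w$ for
$u=(0,1)$ and $u=(1,-1)$. So $D$ contains points
\begin{equation}\label{vs}
 v_1=(1,\alpha),\quad v_2=(\beta,1),\quad v_3=(\gamma,\gamma-1)
 \qquad(0\le\alpha<1,\ \ \beta,\gamma\le1).
\end{equation}
Their determinants are
\begin{equation}\label{dets}
\begin{gathered}
 \det(v_1,v_2)=1-\alpha\beta,\qquad \det(v_3,v_1)=1-(1-\alpha)\gamma,\\
 \det(v_3,v_2)=1-(1-\beta)(1-\gamma).
\end{gathered}
\end{equation}
Choose translates $J_i\subseteq K$ of the segments $[o,wv_i]$, and suppose that
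$A\le\frac38w^2$. By \eqref{chords}, each determinant is at most $\frac34$,
that is,
\[
 \alpha\beta\ge\tfrac14,\qquad(1-\alpha)\gamma\ge\tfrac14,\qquad
 (1-\beta)(1-\gamma)\ge\tfrac14 .
\]
In particular $\alpha,\beta,\gamma\in(0,1)$. Multiplying gives
\[
 \alpha(1-\alpha)\cdot\beta(1-\beta)\cdot\gamma(1-\gamma)\ge\tfrac1{64},
\]
which forces $\alpha=\beta=\gamma=\frac12$. All three determinants now equal
$\frac34$, so $A=\frac38w^2$ by \eqref{chords}. This proves \eqref{lower}.

In this extremal case, \eqref{chords} also shows that the convex hull of any
two of the $J_i$ is all of $K$. So $K$ is a polygon, and each vertex is an
endpoint of at least two of the $J_i$. As there are only six endpoints, $K$ is
a triangle with edges $J_1,J_2,J_3$. Up to sign its edge vectors are
$\frac w2(2,1)$, $\frac w2(1,2)$ and $\frac w2(1,-1)$. Hence $K$ or $-K$ is a
translate of the triangle in Part~IV. Conversely, that triangle has area
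$\frac38w^2$.
\end{proof}

\begin{remark}\label{sharp}
We check that extremal sets exist. For $w\le1$, the strip $[0,w]\times\R$
attains \eqref{inf}. For $1<w\le2$, the triangle
$\conv\{o,(w,0),(0,\frac w{w-1})\}$ attains \eqref{easy}. It is lattice-free
because $(1,1)$ is on its hypotenuse. Its lattice width is $w$ because its
horizontal leg has length $w$ and its vertical leg is no shorter.

For $\frac12<s<1$, let $Q_s$ be a triangle for which the points
$p_i=sq_{i+1}+(1-s)q_{i-1}$ span a unimodular triangle; any triangle has an
affine image of this kind. By \eqref{area}, $A(Q_s)=\frac1{2g(s)}$. The integer
points are $p=\sum z_jp_j$ with $z_j\in\Z$ and $\sum z_j=1$, and their
barycentric coordinates with respect to $Q_s$ are
\[
 \ell_i(p)=(2s-1)z_{i-1}+(1-s)(1-z_i).
\]
For some $i$ we have $z_{i-1}\le0<z_i$, and so $\ell_i(p)\le0$. Thus $Q_s$ is
lattice-free. If $p'=\sum z_j'p_j$ is another integer point, then
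$(z_{i-1}-z_{i-1}')(z_i-z_i')<0$ for some $i$, and so
$|\ell_i(p)-\ell_i(p')|\ge(2s-1)+(1-s)=s$. For the pair $p_0,p_1$ the maximum
in \eqref{width} is exactly $s$. Hence $w(Q_s)=s/g(s)$. It follows that
$Q_\lambda$ has lattice width $w$ and attains \eqref{hard}. The triangle
$Q_{2/3}$ has lattice width $2$ and area $\frac32$, so homothetic copies inside
it attain \eqref{lower} for every $w\le2$.
\end{remark}

\section{Proofs for centrally symmetric sets}\label{symmetric}

\begin{proof}[Proof of Theorem~\ref{sym}]
Unbounded sets have $w\le1$ and $A=\infty$, so let $K$ be a convex body. With
$D$ and $v_1,v_2,v_3$ as in \eqref{vs}, the set $K$ is a translate of
$\frac w2D$. We use \eqref{dets} to show that $A(D)\ge2$.
\begin{itemize}
\item If $\beta\le0$, then $A(D)\ge2\det(v_1,v_2)\ge2$. Equality forces
$D=\conv\{\pm v_1,\pm v_2\}$ and $\alpha\beta=0$.
\item If $\gamma\le0$, then $A(D)\ge2\det(v_3,v_1)\ge2$. Equality forces
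$D=\conv\{\pm v_1,\pm v_3\}$ and $\gamma=0$.
\item If $\beta,\gamma>0$, then $v_3,v_1,v_2,-v_3,-v_1,-v_2$ lie on
consecutive edges of the hexagon $\conv\{\pm(1,0),\pm(1,1),\pm(0,1)\}$. They
span with $o$ six non-overlapping triangles in $D$, so $A(D)$ is at least the
sum of the three determinants:
\[
 A(D)\ge2+\alpha(1-\beta)\gamma+(1-\alpha)\beta(1-\gamma)\ge2 .
\]
Equality forces $\gamma=1$. Then $\det(v_3,v_2)=1$, and so
$D=\conv\{\pm v_2,\pm v_3\}$.
\end{itemize}
Thus $A\ge\frac12w^2$. If $w>2$, this would contradict \eqref{hard}, since
$\frac w{2\lambda}<w<\frac12w^2$. Hence $w\le2$.

In each equality case above, $D$ is an $o$-symmetric parallelogram of area $2$
with a vertex at $(1,0)$ or $(0,1)$. Exchanging the coordinates if necessary
and shearing, we get $D=\conv\{\pm(1,\alpha),\pm(0,1)\}$ with a new
$\alpha\in[0,1)$. For Part~III we must show that
$\min\{\alpha,1-\alpha\}\le2-w$, which is trivial unless $w>\frac32$. After an
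integer translation, the center of $K$ has abscissa $c\in[0,1]$. The numbers
$h_0:=w-2c$ and $h_1:=w-2(1-c)$, when positive, are the lengths of the open
intervals that $\intr K$ cuts from the lines $x=0$ and $x=1$. So both are at
most $1$, and as $h_0+h_1=2w-2>1$, both are positive. The intervals contain no
integer points, so the heights of their midpoints are within $\frac12(1-h_0)$
and $\frac12(1-h_1)$, respectively, of $\frac12+\Z$. These heights differ by
$\alpha$, whence $\min\{\alpha,1-\alpha\}\le1-\frac12(h_0+h_1)=2-w$.

If \eqref{easy} is an equality, then $K=\conv(I_1\cup I_2)$ by
Theorem~\ref{main}, after a unimodular map. Being centrally symmetric, $K$ is a
parallelogram with diagonals $I_1$ and $I_2$. If $(c,c')$ is its center, it is
given by
\[
 |x-c|+(w-1)|y-c'|\le\tfrac w2 .
\]
An integer point nearest to $(c,c')$ is interior to $K$ unless
$c,c'\in\frac12+\Z$. So $K$ is as in Part~II. The converse statements in
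Parts~II and~III follow by computing the areas.

Finally, if $w=2$, then $A\ge\frac12w^2=2$ makes \eqref{easy} an equality, and
Part~II gives the set in Part~I. That set has lattice width $2$.
\end{proof}

\end{document}
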